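# A short proof of the sum–max limit theorem of Hees and Scheffler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hees and Scheffler found all joint limit laws for the sum of one coordinate and the maximum of the other coordinate of i.i.d. vectors in $[0,\infty)\times\mathbb R$, together with their domains of attraction. Their proof rests on a Lévy–Khintchine theory for the sum–max semigroup. We prove the full theorem without that theory. Once the two marginals converge, one elementary identity and Helly's selection theorem give necessity, sufficiency and the Lévy representation together. All three extreme value types are treated at once.

## 1. The theorem

Let $(W,J),(W_1,J_1),(W_2,J_2),\dots$ be i.i.d. in $[0,\infty)\times\mathbb R$, with arbitrary dependence between $W$ and $J$. Given $a_n,b_n>0$ and $c_n\in\mathbb R$, put

$$X_n=a_nW,\qquad Y_n=b_n(J-c_n),\qquad D_n=a_n\sum_{i\le n}W_i,\qquad A_n=b_n\Big(\max_{i\le n}J_i-c_n\Big).$$

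Fix $x_0\in[-\infty,\infty)$. On the punctured quadrant $Q=([0,\infty]\times[x_0,\infty])\setminus\{(0,x_0)\}$, with coordinates $(t,x)$, define

$$\eta_n(B)=n\,\mathbb P\big((X_n,\;Y_n\vee x_0)\in B\big).$$

Vague convergence $\eta_n\to\eta$ means that $\eta_n(B)\to\eta(B)<\infty$ for every Borel set $B$ that avoids a neighbourhood of $(0,x_0)$ and has $\eta(\partial B)=0$.

A *nondegenerate Lévy measure* is a measure $\eta$ on $Q$ that has no mass on $\{t=\infty\}\cup\{x=\infty\}$ and satisfies

$$0<\int(1\wedge t)\,d\eta<\infty,\qquad \eta\{x>y\}<\infty\ \text{ for }y>x_0,\qquad \eta\{x>x_0\}=\infty .$$

A law with nondegenerate marginals is *sum–max stable* if, when $(W,J)$ has this law, the constants can be chosen so that every $(D_n,A_n)$ has it too.

For an extreme value distribution function $G$ (Fréchet, Gumbel or Weibull) with endpoints $x_0<x_1$, put $g=-1/\log G$ and $g(x_0)=0$. Then $g$ is an increasing homeomorphism from $[x_0,x_1)$ onto $[0,\infty)$. Finally, $t^\beta\omega$ denotes the image of a measure $\omega$ under $w\mapsto t^\beta w$.

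**Theorem** (Hees and Scheffler [HS]).

**I. Domains of attraction.** *For given $a_n,b_n,c_n$ and $x_0$, the following are equivalent.*

*(a) $(D_n,A_n)$ converges in law to a vector $(D,A)$ with nondegenerate marginals, and $A$ has left endpoint $x_0$.*

*(b) $\eta_n$ converges vaguely to a nondegenerate Lévy measure $\eta$.*

*In that case $\eta$ and the law of $(D,A)$ determine each other through*

$$\mathbb E\big[e^{-sD};A\le y\big]=\exp\Big(-\int\big(1-e^{-st}\mathbf 1_{\{x\le y\}}\big)\,d\eta\Big),\qquad s\ge0,\ y>x_0. \tag{1}$$

**II. The Lévy measure.** *In that case $A$ has an extreme value distribution function $G$, and $\eta$ is the image under $(t,z)\mapsto(t,g^{-1}(z))$ of*

$$\delta_0(dt)\,Cz^{-2}dz+(t^\beta\omega)(dz)\,K\beta t^{-\beta-1}dt, \tag{2}$$

*where $\omega$ is a probability measure on $[0,\infty)$ and*

$$0<\beta<1,\qquad K>0,\qquad C\ge0,\qquad C+K\int w\,\omega(dw)=1. \tag{3}$$

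**III. The class of limits.** *Every extreme value distribution function $G$ and every $(\beta,K,C,\omega)$ satisfying (3) occur together for some $(W,J)$. The limit laws in (a) are exactly the sum–max stable laws.*

This collects Theorems 3.2, 3.5, 3.8, 3.9, 3.12 and 3.13 of [HS]. Section 7 matches the statements, including the Fréchet formulas and two conventions that [HS] leave implicit.

## 2. Earlier proofs and what is new

Chow and Teugels [CT] treated the case $W=J$. They used a hybrid of the characteristic function and the distribution function.

Silvestrov and Teugels [ST, Theorem 2.1] proved a sufficient condition of type (b), in the wider setting of triangular arrays and processes. They condition on the maximum staying below a level. They then verify each condition of the central convergence criterion for the conditioned summands.

Point-process methods [R1, DMZ] also give sufficiency, through convergence to a Poisson process and control of its small points. To represent an arbitrary stable law on a cone, [DMZ] use harmonic analysis on semigroups.

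The only proof of the whole theorem that I know is that of [HS]. Starting from the Berg–Christensen–Ressel representation theorems, it establishes:

1. a characterization of hybrid Laplace transforms;
2. a continuity theorem for them;
3. closure of the infinitely divisible laws under limits;
4. a Lévy–Khintchine formula;
5. a convergence criterion for infinitely divisible laws;
6. an approximation by accompanying compound Poisson laws.

**What is new here is the proof.** It needs none of these six results, no point processes and no truncation. The observation is that the elementary identity (6) below can be inverted once the marginals are known. It therefore proves necessity along with sufficiency. The measure $\eta$ arises as a limit point of $(\eta_n)$, so no representation theorem is needed to produce it.

The individual devices are classical. Splitting a hybrid transform into an ordinary transform and an exceedance term is in the tradition of [CT], and is used for sufficiency in [MMW]. The scaling argument in Section 5 is the familiar Lipschitz property of copulas. The polar decomposition is as in [dHR] and [HS]. Section 6 uses the example of [HS], verified by Breiman's argument [B].

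## 3. Tools

We use the two one-dimensional limit theorems, which [HS] also take as known. Neither says anything about joint laws.

**(S) Sums** [F, VIII.8, Lemma 3, and XIII.6, Theorem 2]. The sequence $D_n$ has a nondegenerate limit $D$ if and only if $n\mathbb P(X_n>r)\to\nu(r,\infty)$ at all continuity points $r>0$, for a measure $\nu$ on $(0,\infty)$ with $0<\int(1\wedge t)\,d\nu<\infty$. In that case $\nu(r,\infty)=Kr^{-\beta}$ with $K>0$ and $0<\beta<1$, the sequence $(a_n)$ is regularly varying with index $-1/\beta$, and

$$-\log\mathbb Ee^{-sD}=\int(1-e^{-st})\,\nu(dt)=K\Gamma(1-\beta)s^\beta .$$

**(M) Maxima** [R2, Propositions 0.3 and 1.11]. A nondegenerate limit of $A_n$ has an extreme value distribution function $G$, which is in particular continuous. If $G$ is $\alpha$-Fréchet, then $(b_n)$ is regularly varying with index $-1/\alpha$. Every extreme value distribution is max-stable: there are $b_n^*>0$ and $c_n^*$ with $G(c_n^*+y/b_n^*)^n=G(y)$. Thus

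$$g(c_n^*+y/b_n^*)=n\,g(y),\qquad x_0<y<x_1. \tag{4}$$

We also use three general facts.

- **Selection.** A tight sequence of laws has a weakly convergent subsequence. A sequence of measures on $Q$ that is bounded on each compact set has a vaguely convergent subsequence [R2, Propositions 3.12 and 3.16].
- **Uniqueness.** A measure on $[0,\infty)$ whose Laplace transform is finite for all $s>0$ is determined by that transform [F, XIII.1].
- **Exponential limit.** If $0\le v_n\le n$ and $0\le v<\infty$, then $(1-v_n/n)^n\to e^{-v}$ if and only if $v_n\to v$.

## 4. Proof of I

**Step 1. Each of (a) and (b) makes both marginals converge.** Under (a) this is immediate.

Under (b), apply (S) with $\nu$ the $t$-marginal of $\eta$ on $(0,\infty)$. For the maximum, put $G(y)=e^{-\eta\{x>y\}}$ for $y>x_0$, and $G(y)=0$ otherwise. This is a distribution function, positive on $(x_0,\infty)$, with $G(x_0+)=0$. So it is nondegenerate and has left endpoint $x_0$. At its continuity points $y>x_0$,

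$$\mathbb P(A_n\le y)=\big(1-\eta_n\{x>y\}/n\big)^n\to G(y).$$

Convergence for $y\le x_0$ follows by monotonicity.

In either case, (S), (M) and the exponential limit now give

$$\eta_n\{t>r\}\to Kr^{-\beta}\quad(r>0),\qquad \eta_n\{x>y\}\to-\log G(y)\quad(y>x_0), \tag{5}$$

where $G$ is an extreme value distribution function with left endpoint $x_0$. Since $\mathbb Ee^{-sD_n}=(\mathbb Ee^{-sX_n})^n$, they also give

$$n\mathbb E(1-e^{-sX_n})\to\int(1-e^{-st})\,\nu(dt).$$

**Step 2. Both sequences are relatively compact.** The vectors $(D_n,A_n)$ are tight because their marginals converge. Every compact subset of $Q$ lies in some set $\{t>r\text{ or }x>y\}$ with $r>0$ and $y>x_0$. By (5), the sequence $(\eta_n)$ is bounded on such sets.

Any limit point $\eta$ of $(\eta_n)$ satisfies

$$\eta\{t>r\}=Kr^{-\beta},\qquad \eta\{x>y\}=-\log G(y).$$

Indeed, (5) gives this outside countably many $r$ and $y$, and the right sides are continuous. Hence $\eta$ is a nondegenerate Lévy measure. It has no mass on any line $t=r>0$ or $x=y>x_0$, and none on $\{x\ge x_1\}$.

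**Step 3. Joint limit points satisfy (1).** For $s\ge0$ and $y>x_0$,

$$1-e^{-st}\mathbf 1_{\{x\le y\}}=(1-e^{-st})+e^{-st}\mathbf 1_{\{x>y\}}.$$

Independence therefore gives

$$\mathbb E\big[e^{-sD_n};A_n\le y\big]=\Big(1-\frac1n\Big[\,n\mathbb E(1-e^{-sX_n})+\int_{\{x>y\}}e^{-st}\,d\eta_n\Big]\Big)^n. \tag{6}$$

Suppose that $(D_n,A_n)\Rightarrow(D,A)$ and $\eta_n\to\eta$ along a common subsequence. We pass to the limit in (6). On the left this is allowed because $\mathbb P(A=y)=0$. The first term in the bracket converges by Step 1. The second converges because $e^{-st}\mathbf 1_{\{x>y\}}$ is bounded, has compact support in $Q$, and is continuous $\eta$-almost everywhere. We obtain

$$-\log\mathbb E\big[e^{-sD};A\le y\big]=\int(1-e^{-st})\,d\eta+\int_{\{x>y\}}e^{-st}\,d\eta, \tag{7}$$

which is (1).

**Step 4. Relation (7) is one-to-one.** Suppose that a vector $(D,A)$ and a nondegenerate Lévy measure $\eta$ satisfy (7).

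Given $\eta$, we know the Laplace transform of $\mathbb P(D\in\cdot\,,A\le y)$ for each $y>x_0$. Taking $s=0$ and $y\downarrow x_0$ shows that $\mathbb P(A\le x_0)=0$. So the joint distribution function is determined.

Conversely, let the law of $(D,A)$ be given. Letting $y\to\infty$ in (7) isolates the first integral. Its derivative in $s$ is the Laplace transform of $t\,\nu(dt)$, where $\nu$ is the $t$-marginal of $\eta$ on $(0,\infty)$. So $\nu$ is determined. The second integral is then known too, and it is the Laplace transform of the finite measure $\eta\{t\in\cdot\,,x>y\}$. This determines $\eta$ on $\{x>x_0\}$. On the remaining edge,

$$\eta\{t>r,\ x=x_0\}=\nu(r,\infty)-\eta\{t>r,\ x>x_0\},\qquad r>0.$$

**Conclusion.** Under (a) or (b), the laws of $(D_n,A_n)$ and the measures $\eta_n$ form two relatively compact sequences, and one of them converges. By Steps 3 and 4 the other has only one limit point, so it converges as well. Its limit has the required properties by Steps 1 and 2, and (1) holds. ∎

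## 5. Proof of II

Let $\rho$ be the image of $\eta$ under $(t,x)\mapsto(u,z)=(t^\beta,g(x))$. By Step 2 it is a measure on $[0,\infty)^2\setminus\{0\}$ with $\rho\{u>p\}=K/p$ and $\rho\{z>q\}=1/q$. For $p,q>0$ put

$$T(p,q)=\rho\{u>p\text{ or }z>q\}.$$

This function determines $\rho$, because $\rho\{u>p,\ z\le q\}=T(p,q)-\lim_{p'\to\infty}T(p',q)$, and likewise with the coordinates exchanged.

Consider the events $U_n(p)=\{X_n^\beta>p\}$ and $V_n(q)=\{Y_n>g^{-1}(q)\}$. By (b) and Step 2,

$$n\mathbb P(U_n(p))\to\frac Kp,\qquad n\mathbb P(V_n(q))\to\frac1q,\qquad n\mathbb P\big(U_n(p)\cup V_n(q)\big)\to T(p,q).$$

Fix $\lambda>0$ and let $m=\lceil\lambda n\rceil$. The events $U_m(p)$ and $U_n(\lambda p)$ both have the form $\{W>\text{constant}\}$, so one contains the other. Both have probability $K/(\lambda pn)+o(1/n)$. Their symmetric difference therefore has probability $o(1/n)$. The same argument applies to $V_m(q)$ and $V_n(\lambda q)$. Hence

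$$T(\lambda p,\lambda q)=\lim_n n\,\mathbb P\big(U_m(p)\cup V_m(q)\big)=T(p,q)/\lambda .$$

Since $T$ determines the measure, $\rho(\lambda B)=\rho(B)/\lambda$ for all Borel sets $B$.

Define a constant $C$ and a probability measure $\omega$ on $[0,\infty)$ by

$$C=\rho\{u=0,\ z>1\},\qquad \omega(B)=K^{-1}\rho\{u>1,\ z/u\in B\}.$$

Homogeneity gives

$$\rho\{u=0,\ z>q\}=C/q,\qquad \rho\{u>p,\ z/u\in B\}=K\omega(B)/p.$$

So $\rho$ is $Cz^{-2}dz$ on the axis $u=0$. Off that axis it is $Ku^{-2}du\,\omega(dw)$ in the coordinates $u$ and $w=z/u$. Substituting $u=t^\beta$ gives (2). Integrating gives

$$T(p,q)=\frac Cq+K\int\max\Big(\frac1p,\frac wq\Big)\,\omega(dw), \tag{8}$$

and likewise $1=\rho\{z>1\}=C+K\int w\,\omega(dw)$. This proves (3). ∎

## 6. Proof of III

**Every parameter set occurs.** Take independent nonnegative variables $W,\xi,F$ such that

$$\lim_{v\to\infty}v\,\mathbb P(W^\beta>v)=K,\qquad \xi\sim\omega,\qquad \mathbb P(F\le v)=e^{-C/v}\quad(v>0).$$

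Put $Z=\max(W^\beta\xi,F)$ and $J=g^{-1}(Z\vee1)$. Use the constants $a_n=n^{-1/\beta}$, $b_n=b_n^*$ and $c_n=c_n^*$. By (4), $V_n(q)=\{Z>nq\}$ for large $n$. With $h=\max(1/p,\xi/q)$, it follows that

$$U_n(p)\cup V_n(q)=\{W^\beta h>n\}\cup\{F>nq\}.$$

The function $v\,\mathbb P(W^\beta>v)$ is bounded. So $n\mathbb P(W^\beta h>n\mid\xi)$ is at most a constant times the integrable variable $h$, and it tends to $Kh$. By dominated convergence and the independence of $F$,

$$n\mathbb P\big(U_n(p)\cup V_n(q)\big)\to K\,\mathbb Eh+C/q,$$

which is the right side of (8).

The same computation with $p=\infty$ or $q=\infty$, together with (3), gives (5). So Step 2 applies to $(\eta_n)$. Every limit point has the function $T$ given by (8), and is therefore the measure described by (2). Thus (b) holds with this measure.

**The limits are the stable laws.** A sum–max stable law is trivially a limit.

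Conversely, let $(D,A)$ be a limit, and let $\Psi(s,y)$ be the integral in (1). For $x_0<y<x_1$ we have $\Psi(s,y)=\int f\,d\rho$, where

$$f(u,z)=1-e^{-su^{1/\beta}}\mathbf 1_{\{z\le g(y)\}}.$$

By (4) and homogeneity,

$$n\,\Psi\big(n^{-1/\beta}s,\ c_n^*+y/b_n^*\big)=n\int f(u/n,z/n)\,d\rho=\Psi(s,y).$$

Now take $(W,J)=(D,A)$, with constants $n^{-1/\beta},b_n^*,c_n^*$. The last identity says that

$$\mathbb E[e^{-sD_n};A_n\le y]=\mathbb E[e^{-sD};A\le y],\qquad s\ge0,\ x_0<y<x_1 .$$

Both $A_n$ and $A$ lie in $(x_0,x_1)$ almost surely. By uniqueness of Laplace transforms, $(D_n,A_n)$ has the law of $(D,A)$. ∎

## 7. Comparison with the statements in [HS]

The proof is now complete. This section translates the theorem into the form used in [HS], with the numbering of the arXiv version.

**Two conventions.** First, [HS] fix $(D,A)$ in advance, and $\eta$ in their condition (b) is to be read as its Lévy measure. They assume that $(D,A)$ is finite, that its marginals are nondegenerate, and that $\mathbb P(A\le x_0)=0$. By (1), these assumptions make $\eta$ nondegenerate in our sense. By Step 4, the limit in Part I is then the prescribed $(D,A)$. So we have added no hypothesis.

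Second, [HS] write $Y_n$ where we write $Y_n\vee x_0$. The two agree if $x_0=-\infty$ or $Y_n\ge x_0$. In general, mass below $x_0$ must be moved to $x_0$, because those observations still contribute to the sum. For example, let $J$ be symmetric with Pareto tails, atomless and independent of $W$, and let $c_n=x_0=0$. Then $n\mathbb P(X_n>r,\ Y_n\ge0)\to Kr^{-\beta}/2$, whereas the Lévy measure of the limit gives $\{t>r\}$ mass $Kr^{-\beta}$.

**The general case.** Parts I and II, with the stability assertion of Part III, are Theorems 3.12, 3.13 and 3.2 of [HS].

**The Fréchet case.** Let $c_n=x_0=0$ and $G(y)=\exp(-\kappa y^{-\alpha})$, so that $g(y)=y^\alpha/\kappa$. Parts I and III, with the regular variation recorded in (S) and (M), give Theorem 3.5.

Put $C'=\kappa C$, and let $\omega'$ be the image of $\omega$ under $w\mapsto(\kappa w)^{1/\alpha}$. Part II becomes Theorem 3.8:

$$\eta(dt,dx)=\delta_0(dt)\,C'\alpha x^{-\alpha-1}dx+(t^{\beta/\alpha}\omega')(dx)\,K\beta t^{-\beta-1}dt,\qquad \int x^\alpha\,\omega'(dx)<\infty .$$

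Inserting this in (7) gives Proposition 3.11, up to the substitution $t\mapsto y^{\alpha/\beta}t$:

$$\Psi(s,y)=K\Gamma(1-\beta)s^\beta+C'y^{-\alpha}+\int_0^\infty e^{-st}\,\omega'\big((yt^{-\beta/\alpha},\infty)\big)\,K\beta t^{-\beta-1}dt .$$

Theorem 3.9 concerns $J=\max(W^{\beta/\alpha}\zeta,\tilde J)$ with independent ingredients. Here $W$ is in the normal domain of attraction, $\zeta$ is real with $\mathbb E\zeta_+^\alpha<\infty$, and $\tilde J$ is $\alpha$-Fréchet or absent. By (S), the condition on $W$ is the one in Section 6. That section uses nothing about $J$ except that $V_n(q)=\{Z>nq\}$ for large $n$. This holds with $b_n=n^{-1/\alpha}$, $\xi=\zeta_+^\alpha/\kappa$ and $F=\tilde J^\alpha/\kappa$ (or $F=0$), so Theorem 3.9 is covered as well.

**Independence.** By (7), $D$ and $A$ are independent exactly when $\int_{\{x>y\}}e^{-st}d\eta$ does not depend on $s$, for every $y>x_0$. This means that $\eta\{t>0,\ x>x_0\}=0$, or equivalently that $\omega=\delta_0$, which forces $C=1$. This is Corollary 3.10.

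The theory of general infinitely divisible laws in Section 2 of [HS] is neither used nor reproved here.
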